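\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Rigorous bounds on the compressibility and dynamical exponent\\
of two-dimensional hard-core dirty bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the dynamical exponent of two-dimensional hard-core bosons in a
smoothly distributed random potential obeys $z\le2$. At every disorder strength
and chemical potential, the superfluid-insulator critical point included, the
average compressibility of an $L\times L$ system is $O(\ln^3L)$. Up to
logarithms, and with probability tending to one, the gap is at least $L^{-2}$
and an inverse temperature $L^2$ suffices to reach the ground state. For a
uniform distribution with sharp edges we obtain $z\le8/3$. The proofs use no
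scaling hypothesis.
\end{abstract}
\maketitle

Strong disorder destroys the superfluidity of interacting bosons even at zero
temperature. The scaling theory of this transition, due to Fisher {\it et al.}
\cite{fisher}, has been applied to helium in porous media, superconducting
films, doped quantum magnets and cold atoms. Its best known prediction is that
the dynamical exponent $z$ equals the dimension $d$. The inequality $z\le d$
expresses the expectation that the compressibility does not diverge, and was
argued from scaling and the bound $\nu\ge2/d$ \cite{chayes}. The reverse
inequality was argued from the expectation that it does not vanish.

Simulations have not settled the matter. For hard-core bosons in two dimensions,
Zhang, Kawashima, Carlson and Gubernatis \cite{zhang} found $z=2.0\pm0.4$ and a
compressibility with no visible size dependence. Later estimates for this model
include $z\simeq1.4$ \cite{priya}, $1.85(15)$ \cite{alvarez} and $1.88(8)$
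\cite{ng}. The scaling argument has itself been disputed \cite{weichman}, and the
critical theory is still unsettled \cite{nprg}. Rigorous results say much less.
The rounding theorem \cite{aw,agl} gives continuity of the density in two
dimensions, but no bound on its slope. Wegner's estimate \cite{wegner} bounds the
slope for free fermions, but its interacting versions \cite{kirsch,hislop} keep
the number of particles fixed as the volume grows. We know of no earlier proof
of $z\le2$.

In this Letter we prove a Wegner estimate for interacting bosons at arbitrary
density and deduce that inequality. The zero-temperature part of the argument
shows that the ground-state energy is a sum of local terms, to much better
accuracy than the usual surface bound gives. The finite-temperature part uses a
loop representation to control all excited states by the energy needed to change
the particle number.

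We work on a periodic square lattice $\Lambda$ of $N=L^2$ sites, $L\ge3$, with
\begin{equation}
 H=-J\sum_{\langle ij\rangle}(b_i^\dagger b_j+b_j^\dagger b_i)+\sum_i v_in_i ,
 \qquad v_i=V_i-\mu ,
\end{equation}
where $n_i=b_i^\dagger b_i$ is $0$ or $1$, and we set $J=1$. The $V_i$ are
independent with a common density $g$, and $\av$ and $\pr$ refer to this
disorder. The boson number $N_b$ is not fixed. For even $g$, half filling on
average corresponds to $\mu=0$. Let $E(v)$ be the ground-state energy and
$\rho=\av\langle N_b\rangle/N$ the density. For $t>0$ define
\begin{equation}
 D(t)=\av\,[\,2E(v)-E(v+t)-E(v-t)\,],\qquad \kappa_t=\frac{D(t)}{Nt^2},
 \label{eq:D}
\end{equation}
where $v\pm t$ shifts every $v_i$. Thus $\kappa_t$ is the compressibility
$\partial\rho/\partial\mu$ averaged over $(\mu-t,\mu+t)$ with a triangular
weight.

Call $g$ smooth if $\sqrt g$ has a square-integrable derivative on the real line,
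so that the Fisher information $I=\int g'^2/g$ is finite. Examples are the
Gaussian and a uniform distribution whose edges are rounded over an arbitrarily
small width. Our main result is that for every smooth $g$ and all $L$, $\mu$ and
$t$,
\begin{equation}
 \kappa_t\le\tfrac12\sqrt I+C\,I\,\ln^3\!\Big(8+\min\Big\{L^2,\frac1{It^2}\Big\}\Big).
 \label{eq:main}
\end{equation}
Throughout, $C$ denotes an absolute constant that may change from line to line.
For the uniform distribution on $(-V,V)$ used in \cite{zhang}, we show that for
all $L$ and $\mu$, and all $t$ below a threshold depending only on $V$,
\begin{equation}
 \kappa_t\le C_V\min\{L^{2/3},\,t^{-1/2}\}\,\ln^5(1/t).
 \label{eq:box}
\end{equation}
Let $\Gamma$ be the gap between the two lowest eigenvalues of $H$, counted with
multiplicity, and let $y(\beta)=\Tr e^{-\beta(H-E)}-1$ be the total weight of
the excited states. For either kind of disorder we prove
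\begin{align}
 \pr(\Gamma\le\epsilon)&\le4N\epsilon\,\kappa_{2\epsilon}
   &&\text{for all }\epsilon>0, \label{eq:gap}\\
 \pr\big(y(\beta)>N^{-2}\big)&\le4N\epsilon\,\kappa_{2\epsilon}
   &&\text{for }\epsilon=\beta^{-1}\ln(512N^4). \label{eq:thermal}
\end{align}

The dimension enters through a balance of two scales. We will find that distant
surroundings affect the energy of a block of side $\ell$ no more than a phase
twist does. In two dimensions this is of order one, up to logarithms, rather than
of order $\ell$. On the other hand, a shift $t$ of the chemical potential is
hidden by the block's own disorder until $\ell^2t^2\sim1$. Each octave of lengths
therefore contributes only logarithms to the compressibility. A comparison of
this type underlies \cite{chayes,aw}, and a spin-wave bound was combined with it
in \cite{dario} for classical random fields that break a continuous symmetry. Our
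disorder preserves the symmetry, so a spin-wave bound does not apply to it
directly.

To make one apply, we introduce auxiliary fields $h_i\ge0$ that do break the
symmetry. For $R\subset\Lambda$ let
\begin{equation}
 H_R=-\sum_{\langle ij\rangle\subset R}(b_i^\dagger b_j+b_j^\dagger b_i)
     +\sum_{i\in R}(v_in_i-h_iX_i-e_i),\qquad X_i=b_i^\dagger+b_i ,
\end{equation}
where $e_i$ is the lower eigenvalue of $v_in_i-h_iX_i$. Denote the ground-state
energy by $W_R$. For $R=\Lambda$ and $h=0$ it is the bounded function
\[
 W(v)=E(v)-\sum_i\min(0,v_i).
\]
When all $h_i>0$, the ground state $\psi$ is unique and real by the
Perron-Frobenius theorem. Let $G$ be the inverse of $H_R-W_R$ on the complement
of $\psi$, with $G\psi=0$. Put $A_i=b_i^\dagger-b_i$ and define the longitudinal
and transverse susceptibilities
\[
 \chi^{\parallel}_{ij}=2\langle X_i\psi|G|X_j\psi\rangle,\qquad
 \chi^{\perp}_{ij}=2\langle A_i\psi|G|A_j\psi\rangle .
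\]
For $i\ne j$ we have
$\chi^\parallel_{ij}=-\partial^2W_R/\partial h_i\partial h_j$. Our first step is
to show that, for any potential,
\begin{equation}
 |\chi^{\parallel}_{ij}|\le\chi^{\perp}_{ij}.
 \label{eq:dom}
\end{equation}

This follows from the standard method of duplicated variables \cite{ginibre,blu},
with a factor $\ri$ as in \cite{ellis}, and we claim no novelty for the step.
Take two copies, $\tilde H=H_R\otimes1+1\otimes H_R$, and at each site use the
basis
\[
 |0\rangle=|00\rangle,\quad
 |+\rangle=\frac{|10\rangle+|01\rangle}{\sqrt2},\quad
 |-\rangle=\ri\,\frac{|10\rangle-|01\rangle}{\sqrt2},\quad
 |2\rangle=|11\rangle .
\]
Exchanging the copies multiplies a basis state by $-1$ for each site in the state
$|-\rangle$. With $p^\dagger=|+\rangle\langle0|+|2\rangle\langle+|$ and
$q^\dagger=|-\rangle\langle0|+|2\rangle\langle-|$ one has
\[
 b^\dagger\otimes1+1\otimes b^\dagger=\sqrt2\,p^\dagger,\qquad
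 b^\dagger\otimes1-1\otimes b^\dagger=-\ri\sqrt2\,q^\dagger ,
\]
and therefore
\begin{equation}
 \tilde H=-\sum_{\langle ij\rangle}(p_i^\dagger p_j+q_i^\dagger q_j+{\rm h.c.})
 -\sqrt2\sum_ih_i(p_i+p_i^\dagger)+\text{diagonal terms}.
 \label{eq:double}
\end{equation}
The diagonal terms do not distinguish $+$ from $-$. In this basis
$e^{-\sigma\tilde H}$ has nonnegative entries for $\sigma\ge0$. Hence its unique
ground state $\Psi=\psi\otimes\psi$ is nonnegative, up to a phase. For any
operator $O$ write $O^-=O\otimes1-1\otimes O$. On vectors odd under exchange let
$\tilde G=\int_0^\infty e^{-\sigma(\tilde H-2W_R)}d\sigma$. Then
$2\langle O_1\psi|G|O_2\psi\rangle=\langle O_1^-\Psi|\tilde G|O_2^-\Psi\rangle$,
which gives
\[
 \chi^{\parallel}_{ij}=2\langle(q_i-q_i^\dagger)\Psi|\tilde G|(q_j-q_j^\dagger)\Psi\rangle,
 \qquad
 \chi^{\perp}_{ij}=2\langle(q_i+q_i^\dagger)\Psi|\tilde G|(q_j+q_j^\dagger)\Psi\rangle .
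\]
Both expand into the same four nonnegative terms, and in $\chi^\perp_{ij}$ all
four carry a plus sign. This proves (\ref{eq:dom}).

The transverse response is in turn limited by an inequality of Mermin-Wagner type
\cite{mw}. Put $c_{ij}=h_ih_j\chi^\perp_{ij}\ge0$. For real $f_i$ let
$F=\sum_if_in_i$. Since $\psi$ is real and $[A_i,n_i]=-X_i$, we have
$A_i\psi\perp\psi$ and $2\langle A_i\psi|F\psi\rangle=f_i\langle X_i\rangle$.
The identity $[H_R,N_b]=\sum_jh_jA_j$ then gives the sum rule
$\sum_jc_{ij}=h_i\langle X_i\rangle$. Also, the double commutator of $F$ with
$H_R$ gives
\[
 2\langle F\psi|(H_R-W_R)|F\psi\rangle=\sum_ih_if_i^2\langle X_i\rangle
 +\sum_{\langle ij\rangle}(f_i-f_j)^2\langle b_i^\dagger b_j+b_j^\dagger b_i\rangle .
\]
Take $\phi=\sum_ih_if_iA_i\psi$ in the variational bound
$\langle\phi|G|\phi\rangle\ge2\langle\phi|F\psi\rangle-\langle F\psi|(H_R-W_R)|F\psi\rangle$.
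Each bond operator has norm one, so
\[
 \sum_{i,j}c_{ij}f_if_j\ge\sum_ih_if_i^2\langle X_i\rangle
 -\sum_{\langle ij\rangle}(f_i-f_j)^2 .
\]
By the sum rule this is the same as
\begin{equation}
 \sum_{i<j}c_{ij}(f_i-f_j)^2\le\sum_{\langle ij\rangle}(f_i-f_j)^2 .
 \label{eq:cap}
\end{equation}

We also use the fact that a strong field freezes a site. Fix $\eta$ with
$1/(2N)\le\eta\le1/8$, and write $\lambda=\ln(1/\eta)$. If $h_j=1/\eta$, to
{\it pin} site $j$ is to project the Hamiltonian onto the ground state of the
on-site term at $j$. Pinning raises the energy by at most $16\eta$. Indeed, the
on-site term vanishes on the retained state and is at least $2/\eta$ on the
other, while the bonds at $j$ have total norm at most $4$. If $W'$ is the pinned
energy, the discarded diagonal block is at least $W'-8+2/\eta\ge W'+1/\eta$. The
off-diagonal block has norm at most $4$, so the unpinned energy is at least
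$W'-16\eta$. Several sites may be pinned in turn, because a bond to a pinned
neighbor still has norm at most one.

We now decompose the energy by raising the fields from $\eta$ to $1/\eta$, one
block at a time. Label the sites by $\{0,\dots,L-1\}^2$. A block of side
$\ell=1,2,4,\dots,\ell_*$ is a nonempty intersection of $\Lambda$ with a standard
dyadic square of that side. Here $\ell_*$ is the largest power of two with
$\ell_*^2\eta\le1$. Since $\ell_*\le2L$, there are at most $4N/\ell^2$ blocks of
side $\ell$. Order the sites so that every block consists of consecutive sites.
For a block $Q$ of side $\ell$, let $Q^*$ be the set of sites within distance
$\ell$ of $Q$ in the maximum norm of the torus. It has at most $9\ell^2$ sites.
Give the field $1/\eta$ to the sites preceding $Q$ and the field $\eta$ to those
following it. For $R\supset Q$ define
\[
 \Delta(Q;R)=W_R\big|_{h=\eta\ {\rm on}\ Q}-W_R\big|_{h=1/\eta\ {\rm on}\ Q}.
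\]
The central estimate is that this increment hardly depends on the surroundings.
For every potential and every $R\supset Q^*$,
\begin{equation}
 |\Delta(Q;R)-\Delta(Q;Q^*)|\le C\lambda^2 .
 \label{eq:screen}
\end{equation}

To prove it, let $S$ be the ring of sites at distance exactly $\ell$ from $Q$,
and $S'$ the part of $S$ that has field $\eta$. Put a variable field $h$ on $Q$
and $h'$ on $S'$, and choose $f_i=\max\{0,1-{\rm dist}(i,Q)/\ell\}$. This
function is $1$ on $Q$ and $0$ on $S$. It changes by $1/\ell$ across at most
$18\ell^2$ bonds and is constant across the others. By (\ref{eq:dom}) and
(\ref{eq:cap}),
\[
 hh'\,\Big|\frac{\partial^2W_R}{\partial h\,\partial h'}\Big|
 \le\sum_{i\in Q,\ j\in S'}c_{ij}\le18 .
\]
Integrating both fields from $\eta$ to $1/\eta$ shows that raising the field on
$S'$ to $1/\eta$ changes $\Delta(Q;R)$ by at most $72\lambda^2$. Pinning all of
$S$ then changes it by at most $16\eta\cdot9\ell^2\le144$. Once $S$ is pinned,
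the sites at distance less than $\ell$ from $Q$ are decoupled from the rest, and
their Hamiltonian does not depend on $R$. The resulting increment is thus the
same for $R$ and for $Q^*$, and (\ref{eq:screen}) follows.

The increments add up over the sub-blocks $Q'$ of half the side:
$\Delta(Q;R)=\sum_{Q'}\Delta(Q';R)$. For $\ell\ge2$ put
\[
 U_Q=\Delta(Q;Q^*)-\sum_{Q'}\Delta(Q';Q'^*)
    =\sum_{Q'}\big[\Delta(Q';Q^*)-\Delta(Q';Q'^*)\big].
\]
This depends only on the potential in $Q^*$, and $|U_Q|\le C\lambda^2$ by
(\ref{eq:screen}). For a single site put $U_Q=\Delta(Q;Q^*)$. Then $|U_Q|\le8$,
since the increment vanishes if the four bonds at that site are deleted. The sum
of all the $U_Q$ telescopes to the sum of $\Delta(Q;Q^*)$ over the blocks of side
$\ell_*$. By (\ref{eq:screen}) and $\ell_*^2>1/(4\eta)$, this differs by at most
$CN\eta\lambda^2$ from
\[
 \sum_{Q\ {\rm of\ side}\ \ell_*}\Delta(Q;\Lambda)
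 =W_\Lambda\big|_{h=\eta}-W_\Lambda\big|_{h=1/\eta}.
\]
The first term on the right is within $2N\eta$ of $W(v)$. Pinning every site
shows that $W_\Lambda|_{h=1/\eta}$ is within $16N\eta$ of a sum of bond terms
$U_{ij}=-2\langle b_i\rangle\langle b_j\rangle$. These are evaluated in the
pinned states, so each depends on two potentials and is at most $1/2$ in size.
There are at most $C\lambda$ block sizes. We have thus shown that, for every $v$,
\begin{equation}
 W(v)=\sum_\alpha U_\alpha(v)+r(v),\qquad
 |r|\le CN\eta\lambda^2,\qquad
 \sum_\alpha M_\alpha\sup|U_\alpha|\le CN\lambda^3,
 \label{eq:local}
\end{equation}
where $\alpha$ runs over blocks and bonds and $U_\alpha$ depends on $M_\alpha$ of
the potentials.

So far the potential has been arbitrary. To average over it, consider two
single-site probability densities $g_\pm$, and set
\[
 \bar g=\frac{g_++g_-}{2},\qquad w=\frac{g_+-g_-}{g_++g_-},\qquad
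 \theta=\int w^2\bar g .
\]
For a bounded function $U$ of $M$ potentials let
$\delta^2U=\av_+U+\av_-U-2\bar\av U$, where the averages use independent
potentials with densities $g_+$, $g_-$ and $\bar g$. Since $g_\pm=(1\pm w)\bar g$,
\[
 \delta^2U=2\,\bar\av\Big[U\sum_B\prod_{i\in B}w(v_i)\Big],
\]
where $B$ runs over nonempty sets of even size. The products are orthogonal under
$\bar\av$ and have squared norms $\theta^{|B|}$. Their sum therefore has squared
norm at most $\cosh(M\theta)-1$, which is at most $(M\theta)^2$ when
$M\theta\le1$. Hence
\begin{equation}
 |\delta^2U|\le2M\theta\,(\bar\av U^2)^{1/2}\quad\text{if }M\theta\le1,
 \qquad
 |\delta^2U|\le4\min(1,M\theta)\sup|U|\quad\text{always}.
 \label{eq:hoeff}
\end{equation}
Given $\theta_0\ge\theta$, choose $1/\eta=8+\min(N,1/\theta_0)$. This lies in the
allowed range and satisfies $\eta\min(1,N\theta_0)\le\theta_0$. Applying
(\ref{eq:hoeff}) to each term of (\ref{eq:local}), including $r$, yields
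\begin{equation}
 |\delta^2W|\le CN\theta_0\ln^3\big(8+\min\{N,1/\theta_0\}\big).
 \label{eq:law}
\end{equation}

To connect this with the compressibility, displace each potential by
$\pm\tau u_i$, where $u_i=u(V_i)$ and $0\le u\le1$. Define
\[
 D_u(\tau)=\av\,[\,2E(v)-E(v+\tau u)-E(v-\tau u)\,],
\]
and let $g_\pm$ be the densities of $v_i\pm\tau u_i$. Then $\bar g$ is the density
of $v_i+\xi_i\tau u_i$, with independent fair signs $\xi_i$. The single-site terms
in $E-W$ cancel on averaging over the signs, so
\[
 D_u(\tau)=2\,\av\,[\,E(v)-E(v+\xi\tau u)\,]-\delta^2W .
\]
In the first term, switch on the displacements one site at a time. As a function
of one $V_i$, the energy is a concave function $\varphi$ with slope in $[0,1]$.
Its second difference is nonnegative and grows with the step, so each site
contributes at most
\[
 \sup g\int[\,2\varphi(x)-\varphi(x+\tau)-\varphi(x-\tau)\,]\,dx\le\tau^2\sup g .
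\]
It follows that
\begin{equation}
 D_u(\tau)\le N\tau^2\sup g+|\delta^2W| .
 \label{eq:shift}
\end{equation}

For smooth disorder take $u=1$ and $\tau=t$. Then
\[
 \theta\le\int(\sqrt{g_+}-\sqrt{g_-})^2\le(2t)^2\int\big[(\sqrt g)'\big]^2=It^2,
 \qquad \sup g\le\tfrac12\int|g'|\le\tfrac12\sqrt I .
\]
Equations (\ref{eq:law}) and (\ref{eq:shift}) now give the main result
(\ref{eq:main}). Letting $t\to0$, we see that
$\partial\rho/\partial\mu\le\frac12\sqrt I+CI\ln^3L$ on a finite lattice. Since
$\rho$ increases with $\mu$, we also have
$\rho(\mu+t)-\rho(\mu-t)\le4t\kappa_{2t}=O(t\ln^3(1/t))$, uniformly in $L$. The
compressibility of the infinite system therefore cannot diverge as a power of
$|\mu-\mu_c|$ at any $\mu_c$.

The uniform distribution on $(-V,V)$ has infinite $I$, and we treat its edges one
scale at a time. Let $t$ be small, $K=\lfloor\log_2(V/t)\rfloor$,
$\tau=(K+1)t$, and $s_k=2^{-k}V$ for $0\le k\le K$. Let $u^{(k)}(x)$ be the
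function of the distance $V-|x|$ that equals $1$ at $s_k$, vanishes at the other
$s_j$, is linear between these points and is constant below $s_K$. These
functions sum to one, so $v\pm t$ is the mean over $k$ of $v\pm\tau u^{(k)}$.
Concavity of $E$ gives $D(t)\le\max_kD_{u^{(k)}}(\tau)$. Fix $k$ and write
$u=u^{(k)}$, $s=s_k$. Then $|u'|\le2/s$, and $u$ is supported in the two windows
of width $2s$ at the edges. We claim that, with $\theta_0=C_V\tau^2/s$,
\begin{subequations}
\begin{align}
 D_u(\tau)&\le C_VN\tau s &&\text{always}, \label{eq:a}\\
 D_u(\tau)&\le C_VN\tau^2s^{-1}\ln^3(1/t) &&\text{if }s\ge4\tau, \label{eq:b}\\
 D_u(\tau)&\le C_VN\tau^2(1+Ls^{1/2})
   &&\text{if }4\tau\le s\le V/2\text{ and }N\theta_0\le1. \label{eq:c}
\end{align}
\end{subequations}

The first bound holds because the slope of $E$ in each $v_i$ is at most one and,
on average, at most $2Ns/V$ sites are displaced. If $s\ge4\tau$, then $k<K$ and
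$u$ vanishes at the edges. The maps $x\mapsto x\pm\tau u(x)$ are then increasing
bijections of $(-V,V)$. They change the density by a relative amount at most
$4\tau/s$ in the windows, and not at all elsewhere. Thus $\theta\le\theta_0$, and
(\ref{eq:b}) follows from (\ref{eq:law}) and (\ref{eq:shift}).

If also $s\le V/2$, each window is mapped onto itself. Record which potentials
lie in which window, together with the values of all the others. This record has
the same distribution under $g_+$, $g_-$ and $\bar g$. Hence $\delta^2W=\delta^2U$,
where $U$ is $W$ minus its conditional $\bar\av$-average given the record. Given
the record, the remaining potentials are independent, and each can change $W$ by
at most $2s$. The Efron-Stein inequality \cite{efron} gives
$\bar\av U^2\le C_VNs^3$. Then (\ref{eq:hoeff}) and (\ref{eq:shift}) give
(\ref{eq:c}).

Now put $s_*=\frac12V\max\{L^{-2/3},t^{1/2}\}$, which exceeds $4\tau$ for small
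$t$. For $s>s_*$ use (\ref{eq:b}). For $s\le s_*$ and $t^{1/2}\ge L^{-2/3}$ use
(\ref{eq:a}). In the remaining case $s\le s_*$ and $Nt<L^{2/3}$. There
(\ref{eq:c}) gives $C_VN\tau^2L^{2/3}$, unless $s\le C_V\max(\tau,N\tau^2)$, in
which event (\ref{eq:a}) gives $C_VN\tau^2L^{2/3}\ln(1/t)$. Since
$\tau\le C_Vt\ln(1/t)$, all cases together prove (\ref{eq:box}).

The compressibility directly controls the cost of changing the particle number.
Take the lowest energy in each sector of fixed $N_b$, and let $\Gamma_c$ be the
difference between the two smallest of these energies. Use the two corresponding
eigenstates as trial states for the potentials $v\pm2\epsilon$. Their particle
numbers differ by at least one, so with a suitable assignment
\[
 2E(v)-E(v+2\epsilon)-E(v-2\epsilon)\ge2\epsilon-\Gamma_c .
\]
The left side is never negative, and Markov's inequality gives
\begin{equation}
 \pr(\Gamma_c\le\epsilon)\le D(2\epsilon)/\epsilon=4N\epsilon\,\kappa_{2\epsilon}.
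 \label{eq:charge}
\end{equation}

To include excitations that conserve $N_b$, we turn to finite temperature. We
show that, for any potential,
\begin{equation}
 y(\beta)\le32N^2e^{-\beta\Gamma_c}\qquad\text{whenever}\qquad
 \beta\Gamma_c\ge\ln(512N^4).
 \label{eq:weight}
\end{equation}
Gap bounds for related models in a symmetry-breaking field have recently been
derived from the Lee-Yang property \cite{rayudu,bravyi,wei}. Here there is no such
field. We use instead the loops formed by two copies of the world lines, which
are the double-dimer loops of Heeney, Lis, Ryan and Ueltschi \cite{heeney}. The
relation between loop connections and products of two one-body correlation
functions also appears there.

Assume $\Gamma_c>0$ and shift $H$ so that $E=0$. The ground state $\psi$ lies in
one sector, where it is unique by the Perron-Frobenius theorem. Expand
$\Tr e^{-\beta\tilde H}$ in the hopping terms of (\ref{eq:double}), with $h=0$.
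The result is a positive sum over time-periodic histories. Call a time interval
that a site spends in $|+\rangle$ or $|-\rangle$ a segment of that color. Each hop
starts or ends exactly one segment at each of its two sites, and these two
segments have the same color. Joining them at every hop produces closed loops of
a single color. The weight of a history does not depend on the colors.

Let $\Tr_{\rm odd}$ be the trace over states odd under exchange, and let
$0=E_0<E_1\le\cdots$ be the eigenvalues of $H$. Then
\[
 \Tr_{\rm odd}e^{-\beta\tilde H}=\sum_{a<b}e^{-\beta(E_a+E_b)}\ge y(\beta).
\]
A history contributing to this trace has an odd number of $-$ sites at time $0$.
Some $-$ loop thus winds an odd number of times around the time circle, and so it
crosses both time $0$ and time $\beta/2$. By a fixed rule, select such a loop,
points $(i,0)$ and $(j,\beta/2)$ on it, and one of the two arcs between them.
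Recolor that arc $+$. The new history contributes, with unchanged weight, to the
trace with the operator
\[
 T=|+\rangle\langle-|+|-\rangle\langle+|=\ri\,(b^\dagger\otimes b-b\otimes b^\dagger)
\]
inserted at the two points. For given $i$ and $j$ this map is one-to-one, since
coloring the loop through $(i,0)$ with $-$ undoes it. All weights are nonnegative.
Writing $\zeta=e^{-\beta H/2}$ and using conservation of $N_b$, we obtain
\begin{equation}
 y\le\sum_{i,j}\Tr\big[T_i(\zeta\otimes\zeta)T_j(\zeta\otimes\zeta)\big]
  =2\sum_{i,j}\Tr(b_i^\dagger\zeta b_j\zeta)\,\Tr(b_i\zeta b_j^\dagger\zeta).
 \label{eq:loops}
\end{equation}

In each of the last two traces write $\zeta=|\psi\rangle\langle\psi|+\zeta'$. The
term without $\zeta'$ vanishes because $\langle\psi|b_i|\psi\rangle=0$. Each of
the two terms with one $\zeta'$ is at most $e^{-\beta\Gamma_c/2}$, because $b$
and $b^\dagger$ take $\psi$ to other sectors. The last term is at most
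$\Tr\zeta'^2=y$ by the Cauchy-Schwarz inequality. Therefore
\[
 y\le2N^2\big(2e^{-\beta\Gamma_c/2}+y\big)^2\le16N^2e^{-\beta\Gamma_c}+4N^2y^2 .
\]
For $\beta$ in the range of (\ref{eq:weight}), $y\le1/(8N^2)$ thus implies
$y\le32N^2e^{-\beta\Gamma_c}\le1/(16N^2)$. Since $y$ is continuous and tends to
zero as $\beta\to\infty$, it never exceeds $1/(16N^2)$ in that range. This proves
(\ref{eq:weight}).

Letting $\beta\to\infty$ in (\ref{eq:weight}) shows that $\Gamma=\Gamma_c$, which
is also true when $\Gamma_c=0$. Equations (\ref{eq:charge}) and (\ref{eq:weight})
now give (\ref{eq:gap}) and (\ref{eq:thermal}). For smooth disorder, any $\mu$ and
any $\delta>0$, we conclude that with probability tending to one as $L\to\infty$,
\begin{equation}
 \Gamma>\frac1{L^2(\ln L)^{3+\delta}},\qquad
 y(\beta)\le L^{-4}\quad\text{for }\beta\ge L^2(\ln L)^{4+\delta}.
 \label{eq:z}
\end{equation}
For the uniform distribution the same holds with $L^{8/3}$ in place of $L^2$ and
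two more powers of $\ln L$.

Suppose, then, that excitations of energy $O(L^{-z})$ occur with a probability
that does not tend to zero. Whether they are collective or localized,
$z\le2$ for smooth disorder and $z\le8/3$ for the uniform distribution. The same
bounds hold if excited states keep a finite weight at $\beta\propto L^z$, as they
do in finite-temperature scaling at fixed aspect ratio. In particular, the typical
gap cannot show activated scaling. The value $z=3$, which was tested numerically
in \cite{zhang}, is excluded for both kinds of disorder. For smooth disorder, the
choice $\beta\propto L^2$ made there needs at most a logarithmic correction to
reach the ground state.

In summary, for smooth disorder we have proved the half $z\le d$ of the
prediction $z=d$ in two dimensions, along with finiteness of the compressibility
up to logarithms. The proof does not require knowing where the transition is. It
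does not give $z\ge2$, so critical modes with $z$ slightly below $2$, as some
simulations suggest, remain possible. Our statements concern the spectrum and the
Gibbs state at fixed chemical potential. That the same $z$ governs the superfluid
density, $\rho_s\sim L^{-z}$, is a scaling assumption that we have not proved.
Removing the logarithms, and lowering $8/3$ to $2$ for sharp-edged disorder, remain
open.

\end{document}
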